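\documentclass{amsart}

\usepackage{amsmath,amssymb}

\title{Undecidability at Intervals in the $\omega$-REA Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{conj}[defn]{Conjecture}

\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{corollary}[defn]{Corollary}

\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\w}{\omega}
\newcommand{\zero}[1]{\emptyset^{(#1)}}
\newcommand{\tleq}{\leq_{\mathrm{T}}}
\newcommand{\tequiv}{\equiv_{\mathrm{T}}}
\newcommand{\aleq}{\leq_{\mathrm{a}}}
\newcommand{\aequiv}{\equiv_{\mathrm{a}}}
\newcommand{\converges}{\mathord{\downarrow}}
\newcommand{\diverges}{\mathord{\uparrow}}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\Sy}{\mathcal{S}}
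\newcommand{\hS}{\widehat{\mathcal{S}}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\R}{\mathcal{R}_\omega}
\newcommand{\Sing}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\begin{abstract}
A set is \emph{$\w$-REA} if each of its columns is c.e.\ in the
preceding ones, uniformly. Under arithmetic reducibility, these sets
are the counterpart of the c.e.\ sets under Turing reducibility. We
show that the first-order theory of their arithmetic degrees is
undecidable, already at the $\forall\exists\forall$ level. We do so by
proving that every finite distributive lattice, with a new least
element added, is an initial segment of these degrees. Both results
also hold for the degrees of arithmetic singletons.
\end{abstract}

\maketitle

\section{Introduction}
\label{secIntro}

Jockusch and Shore~\cite{JS} defined the $\w$-REA sets by iterating
relative enumeration $\w$ many times, and proposed studying them under
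arithmetic reducibility. These sets stand to $\zero{\w}$ as the c.e.\
sets stand to $\emptyset'$.

\begin{defn}
We write $X \aleq Y$ if $X \tleq Y^{(n)}$ for some $n$. The degrees of
this reducibility are the \emph{arithmetic degrees}.

A set $A$ is \emph{$\w$-REA} if there is a computable function $f$
such that
\[
A^{[n]} = W_{f(n)}^{A^{[<n]}} \quad \text{for all } n.
\]
We denote by $\R$ the partial order of the arithmetic degrees of
$\w$-REA sets.

A set is an \emph{arithmetic singleton} if it is the only set
satisfying some arithmetic formula. We denote by $\Sing$ the partial
order of the arithmetic degrees of such sets.
\end{defn}

The recursion defining an $\w$-REA set is a $\Pi^0_2$ condition with a
unique solution, so $\R \subseteq \Sing$.

Harrington showed that $\R$ has incomparable elements
(see~\cite[Chapter~2]{Sim}). M.~F.~Simpson~\cite{Sim} showed that it
meets every class in the high/low hierarchy of the $\w$-jump, and that
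it contains a minimal pair joining to the degree of $\zero{\w}$.
Gerdes~\cite{Ger} built a $\Pi^0_2$ singleton of minimal arithmetic
degree, and pointed out how little was known about $\R$ in comparison
with the c.e.\ degrees.

We consider the decision problem for $\R$. Its two closest relatives
have undecidable theories: the c.e.\ Turing degrees by Harrington and
Shelah~\cite{HS}, and the full structure of the arithmetic degrees by
Nerode and Shore~\cite{NS}. The known initial segments of the latter
structure (see~\cite{Sim}) do not settle the matter, because forcing
with arithmetic perfect trees does not produce $\w$-REA sets. As far
as we know, the problem has remained open for both $\R$ and $\Sing$.

\subsection*{Our Results}

For a lattice $L$, let $1+L$ be the result of adding a new least
element to $L$. In Section~\ref{secSegments} we prove the following.

\begin{thm}
\label{thmMain}
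For every finite distributive lattice $L$, there is an $\w$-REA set
$A$ with $A^{(\w)} \tequiv \zero{\w}$ such that the elements of
$\Sing$ below the degree of $A$ all belong to $\R$, and form a lattice
isomorphic to $1+L$.
\end{thm}

The theorem makes no claim about degrees below that of $A$ that
contain no arithmetic singleton.

Our starting point is the method of Hirschfeldt, Kach, and
Montalb\'an~\cite{HKM}. They let a jump inversion operator read the
number $n$ off the oracle $\zero{n}$ and meet finitely many extra
requirements at that level. A fixed point of the operator then meets
all the requirements at once. The use of such fixed points goes back
to Sacks~\cite{Sacks}. Towers of inversions were brought to the
arithmetic degrees by Harrington (see~\cite{HG}), whose method also
underlies~\cite{Sim} and~\cite{Ger}.

The difficulty in building a lattice is that each of our sets must be
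$\w$-REA on its own. Its columns cannot consult the other sets, and
yet we must control joins and meets. We therefore invert a single
\emph{system of stages}, from which all the sets are read off. These
systems resemble the nested true stage relations of
Montalb\'an~\cite{Mon}, except that the relations are indexed by a
distributive lattice instead of an ordinal. We develop them in
Section~\ref{secBasic}.

\subsection*{An Application to the Decision Problem}

We pass from initial segments to undecidability as
Lachlan~\cite{Lach68} did for the Turing degrees, using the following
result. All sentences are in the language of partial orders.

\begin{thm}[Nies~\cite{Nies}]
\label{thmNies}
The $\forall\exists\forall$-theory of the finite distributive lattices
is hereditarily undecidable. That is, no decidable set of
$\forall\exists\forall$-sentences contains all the logically valid
ones and contains only sentences true in every finite distributive
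lattice.
\end{thm}

\begin{corollary}
Let $\R \subseteq \mathcal{P} \subseteq \Sing$. Then the
$\forall\exists\forall$-theory of $\mathcal{P}$ is undecidable, while
its $\exists$-theory is decidable. In particular, the theories of $\R$
and $\Sing$ are undecidable.
\end{corollary}

\begin{proof}
For an $\forall\exists\forall$-sentence $\varphi$, let $\varphi^*$ say
that $\varphi$ holds in every interval $[\mathbf{x},\mathbf{y}]$ with
$\mathbf{x} \leq \mathbf{y}$. We can effectively put $\varphi^*$ in
$\forall\exists\forall$ form. The set $\{\varphi : \mathcal{P} \vDash
\varphi^*\}$ contains the valid $\forall\exists\forall$-sentences. By
Theorem~\ref{thmMain}, every finite distributive lattice is an
interval of $\mathcal{P}$, and so satisfies every sentence in this
set. Hence the set is undecidable by Theorem~\ref{thmNies}.

Every finite partial order embeds in a finite Boolean algebra, and
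hence in $\mathcal{P}$. So an $\exists$-sentence with $n$ variables
holds in $\mathcal{P}$ if and only if it holds in some partial order
with at most $n$ elements.
\end{proof}

\subsection*{Notation}

For background, see~\cite{Soare}. We write $A^{[n]}$ for the $n$th
column of $A$, and $A^{[<n]}$ for the join of the earlier columns. If
$\sigma$ is a binary string, then $\Phi^{Z \oplus
\sigma}(x)\converges$ means that the computation halts within
$|\sigma|$ steps and makes no query beyond $\sigma$. A function $h$
\emph{majorizes} $g$ if $h(x) \geq g(x)$ for all $x$. A
\emph{down-set} is a downward closed, possibly empty, subset of a
partial order.

\section{Systems of Stages and Their Basic Properties}
\label{secBasic}

We need only one fact about singletons, which is well known.

\begin{lemma}
\label{lemModulus}
For every arithmetic singleton $X$, there is a function $g \aequiv X$
that is computable in every function majorizing it.
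\end{lemma}

\begin{proof}
For large enough $n$, the set $Y = X^{(n)}$ is the unique solution of
a condition $\forall x \exists y\, R(x, Y \uhr y)$ with $R$
computable. Let $g(x)$ code $Y(x)$ and the least witness $y$ for $x$.
Then $g \tequiv Y$, and $g$ is the only path through a computable
subtree of $\w^{<\w}$. If $h$ majorizes $g$, then $g$ is the only path
through the part of this tree bounded by $h$, so $g \tleq h$.
\end{proof}

For the rest of the paper, $Q$ is a finite partial order with least
element $\bot$. For $q \in Q$, let
\[
I_q = \{p \in Q : p \leq q\} \qquad \text{and} \qquad
M_q = \{p \in Q : p \not\geq q\}.
\]
These are the least down-set containing $q$ and the greatest down-set
omitting $q$.

A \emph{color} is a pair $(q,m) \in Q \times \w$. We call $q$ its
\emph{type} and $m$ its \emph{depth}, and we order colors
coordinatewise. The letters $K$ and $K'$ denote down-sets of colors.
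The letters $E$ and $F$ denote down-sets of $Q$, which we identify
with $E \times \w$ and $F \times \w$. Let
\[
N(q,m) = \{(p,n) : p \not\geq q \text{ or } n \leq m\}.
\]
For each color $\gamma$, the set $N(\gamma)$ is a down-set containing
$\gamma$, and
\begin{equation}
\label{eqnN}
\gamma \notin K \implies K \subseteq N(\gamma).
\end{equation}

\begin{defn}
Suppose that each number $t$, called a \emph{stage}, has a color
$c(t)$, and that each $t>0$ has a \emph{parent} $\pi(t)<t$. Let
\[
\pi_K(t) = \begin{cases}
\pi(t) & \text{if } c(\pi(t)) \in K,\\
t-1 & \text{otherwise.}
\end{cases}
\]
Write $s \preceq_K t$ if $s$ is obtained from $t$ by applying $\pi_K$
zero or more times. We abbreviate $\preceq_Q$ to $\preceq$. The pair
$(c,\pi)$ is a \emph{system} if
\begin{equation}
\label{eqnLegal}
\pi(t) \preceq_{N(c(\pi(t)))} t-1 \quad \text{for all } t>0.
\end{equation}
A \emph{finite system} is defined in the same way on a finite initial
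segment of $\w$.
\end{defn}

Informally, at stage $t$ we go back to stage $\pi(t)$ and discard
everything that has happened since. An observer $K$ notices this only
if the color of $\pi(t)$ is in $K$. Each $\preceq_K$ is a tree order
with root $0$. Thus if $r \leq s \preceq_K t$, then $r \preceq_K t$ if
and only if $r \preceq_K s$. We use this fact and the next lemma
without comment.

\begin{lemma}
\label{lemMonotone}
If $K \subseteq K'$ and $s \preceq_{K'} t$, then $s \preceq_K t$.
\end{lemma}

\begin{proof}
We use induction on $t$, for all $K$ and $K'$ at once. It is enough to
show that $\pi_{K'}(t) \preceq_K t$. This is immediate unless $\gamma
= c(\pi(t))$ is in $K' \setminus K$. In that case $K \subseteq
N(\gamma)$, so (\ref{eqnLegal}) and the inductive hypothesis give
$\pi(t) \preceq_K t-1 = \pi_K(t)$.
\end{proof}

A \emph{$K$-path} is an infinite $\preceq_K$-chain that is closed
downward under $\preceq_K$. A system is \emph{proper} if it has an
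infinite $\preceq$-chain. Let $K[m]$ be the set of colors in $K$ of
depth less than $m$.

\begin{lemma}
\label{lemPath}
A proper system has exactly one $K$-path $T_K$ for each $K$. Moreover,
the following hold.
\begin{enumerate}
\item If $K \subseteq K'$, then $T_K$ is the downward
$\preceq_K$-closure of $T_{K'}$.
\item If also the colors in $K' \setminus K$ all have the same depth,
then
\[
T_{K'} = \{s \in T_K : s \preceq_{K'} t \text{ for all } t \geq s
\text{ in } T_K\}.
\]
\item $T_K = \bigcap_m T_{K[m]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $K \subseteq K'$, then the downward $\preceq_K$-closure $P$ of a
$K'$-path $P'$ is a $K$-path. This gives existence, and gives (1) once
we have uniqueness.

Suppose that the colors in $K' \setminus K$ have the same depth. We
claim that $\pi_{K'}(t) \preceq_{K'} \pi_K(t)$ for all $t>0$. We may
assume that $\gamma = c(\pi(t))$ is in $K' \setminus K$. A color
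outside $N(\gamma)$ lies above $\gamma$ and has greater depth, so it
is in neither $K$ nor $K' \setminus K$. Thus $K' \subseteq N(\gamma)$,
and the claim follows from (\ref{eqnLegal}).

By the claim, if $s<t$ and $s \preceq_{K'} t$, then $s \preceq_{K'}
\pi_K(t)$. Now let $s \in P'$ and $s \leq t \in P$. Descending along
$P$ from an element of $P'$ above $t$, we get $s \preceq_{K'} t$.
Conversely, if $s \preceq_{K'} t$ for all $t \geq s$ in $P$, then $s
\in P'$, since we can take $t \in P'$. So $P'$ is obtained from $P$ by
the formula in (2).

The only $\emptyset$-path is $\w$, so by induction each $K[m]$ has a
unique path. Any $K$-path $P$ is contained in all of these paths.
Conversely, suppose that $s$ lies on all of them, and take $t \geq s$
in $P$. Then $s \preceq_{K[m]} t$ for all $m$. For large $m$, the maps
$\pi_{K[m]}$ and $\pi_K$ agree up to $t$, so $s \in P$. This proves
(3) and uniqueness, and hence (1) and (2).
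\end{proof}

\begin{prop}
\label{propREA}
The following hold in a proper $Z$-computable system.
\begin{enumerate}
\item If $E \subseteq F$, then $T_E \tleq Z \oplus T_F$.
\item $T_{N(q,m)} \aleq Z \oplus T_{M_q}$.
\item If $Z = \emptyset$, then for each $E$ there is an $\w$-REA set
$A_E$ such that $A_E \tleq T_E \tleq A_E'$.
\end{enumerate}
\end{prop}

\begin{proof}
To decide whether $s \in T_E$, find $t \geq s$ in $T_F$ and check
whether $s \preceq_E t$. This proves (1). For (2), add the missing
colors to $M_q$ one depth at a time, applying Lemma~\ref{lemPath}(2)
a total of $m+1$ times.

For (3), let the $m$th column of $A_E$ be the complement of
$T_{E[m]}$. Column $0$ is empty, and column $m+1$ is uniformly c.e.\
in column $m$ by Lemma~\ref{lemPath}(2). We have $A_E \tleq T_E$ as in
(1), and $T_E \tleq A_E'$ by Lemma~\ref{lemPath}(3).
\end{proof}

Let $\sigma_E(t)$ be the binary string of length $t+1$ whose $1$s are
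at the stages $s \preceq_E t$. If $s \preceq_E t$, then $\sigma_E(t)$
extends $\sigma_E(s)$. If $t \in T_E$, then $\sigma_E(t)$ is an initial
segment of $T_E$.

Our constructions take a system $\Sy$ and build a system $\hS$ that
imitates it. We put hats on the colors, parents, and paths of $\hS$.
The stages involved will show to which system $\preceq_K$ refers.

\begin{defn}
A \emph{copy} of $\Sy$ in $\hS$ of \emph{length} $s$ is a sequence
$a_0 \leq b_0 < a_1 \leq b_1 < \cdots < a_s \leq b_s$ of stages of
$\hS$ with the following properties.
\begin{itemize}
\item[(a)] For each $r$, we have $a_r \preceq b_r$ and
$\widehat{c}(b_r) = c(r)$.
\item[(b)] For each $r>0$, writing $u = \pi(r)$ and $v = b_{r-1}+1$,
we have
\[
\widehat{\pi}(v) = b_u, \qquad v \preceq_{N(c(u))} a_r, \qquad
\text{and} \qquad a_u \preceq a_r.
\]
\end{itemize}
Infinite copies are defined likewise. A copy is \emph{plain} if $a_r =
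b_{r-1}+1$ for all $r>0$, in which case the last two conditions in (b)
are automatic.
\end{defn}

An initial segment of a copy is a copy. So is the result of replacing
the last term $b_s$ by any stage $b \succeq a_s$ of color $c(s)$. Both
operations preserve plainness.

\begin{lemma}
\label{lemCopy}
Let $r<s$ be indices of a copy.
\begin{enumerate}
\item $r \preceq_K s$ if and only if $a_r \preceq_K a_s$.
\item If $r \preceq_K s$, and either the copy is plain or $K =
N(c(r))$, then $b_r \preceq_K a_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $s$. Let $u = \pi(s)$, $v = b_{s-1}+1$, $N =
N(c(u))$, and $s_0 = \pi_K(s)$.

If $c(u) \notin K$, then $s_0 = s-1$, and $K \subseteq N$ by
(\ref{eqnN}). Thus
\begin{equation}
\label{eqnUnseen}
a_{s_0} \preceq b_{s_0} = \widehat{\pi}_K(v) \preceq_K v \preceq_K a_s.
\end{equation}
If $c(u) \in K$, then $s_0 = u$ and $a_{s_0} \preceq a_s$. In this
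case there is no $r$ with $u<r<s$ and $a_r \preceq_K a_s$. For
otherwise $a_r$ and $v$ would both be $\preceq_{K \cap
N}$-predecessors of $a_s$, whereas $\widehat{\pi}_{K \cap N}(v) = b_u
< a_r < v$.

So in both cases, $s_0$ is the greatest $r<s$ with $a_r \preceq_K
a_s$, and (1) follows by induction. So does (2) when $r<s_0$. When
$r=s_0$, either (\ref{eqnUnseen}) applies or $r=u$. In the latter
case, $b_u \preceq v \preceq_K a_s$, because $v = a_s$ or $K=N$.
\end{proof}

An \emph{embedding} of $\Sy$ in $\hS$ is a strictly increasing
function $\mu$ with $\mu(0)>0$ such that $r \preceq_E s \iff \mu(r)
\preceq_E \mu(s)$ for all down-sets $E \subseteq Q$. By
Lemma~\ref{lemCopy}, an infinite copy with $a_0>0$ gives the embedding
$r \mapsto a_r$.

\begin{lemma}
\label{lemEmbed}
If $\mu$ embeds a proper system $\Sy$ in $\hS$, then $\hS$ is proper,
$\hT_E$ is the downward $\preceq_E$-closure of $\mu(T_E)$, and $T_E =
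\mu^{-1}(\hT_E)$. Thus $T_E$ and $\hT_E$ are uniformly Turing
equivalent relative to $\mu \oplus \hS$. If $\mu$ comes from a plain
copy, then also $b_r \in \hT_E$ for all $r \in T_E$.
\end{lemma}

\begin{proof}
The set $\mu(T_E)$ is an infinite $\preceq_E$-chain, which gives the
first two claims. If $\mu(r) \in \hT_E$, take $s \geq r$ in $T_E$.
Then $\mu(r) \preceq_E \mu(s)$, so $r \in T_E$. The last claim follows
from Lemma~\ref{lemCopy}(2).
\end{proof}

We build systems one stage at a time, using three operations. To
\emph{return to $u$} is to add a stage with parent $u$. This is legal
if (\ref{eqnLegal}) holds of the new stage. To \emph{append} a stage
is to return to the last stage, which is always legal. If a copy of
length $s$ ends at the last stage, then to \emph{advance} it is to
return to $b_u$, where $u = \pi(s+1)$. This too is legal: we have $u
\preceq_{N(c(u))} s$, so $b_u \preceq_{N(c(u))} b_s$ by
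Lemma~\ref{lemCopy}(2).

A stage that is to serve as the term $b_r$ of a copy is always given
the color $c(r)$. Unspecified colors are $(\bot,0)$. Thus we can
extend a plain copy that ends at the last stage by advancing it,
calling the new stage $a_{s+1}$, and appending $b_{s+1}$.

\section{The Initial Segments}
\label{secSegments}

We give three ways of transforming systems, and then combine them by
the Recursion Theorem. Let
\[
\M_E = \{Q\} \cup \{M_q : q \notin E\} \qquad \text{and} \qquad
\M = \M_\emptyset.
\]
In the three lemmas, \emph{uniformly} means by a procedure that does
not depend on $Z$ and whose index is computable from the other data.

The first transformation inverts the jump and carries out one
diagonalization.

\begin{lemma}
\label{lemInvert}
Given $Z$, a number $e$, a type $q$, and a functional $\Theta$, we can
uniformly $Z$-compute a system $\hS$ with the following properties. If
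$\Phi_e^{Z'}$ is a system $\Sy$, then $Z'$ uniformly computes an
embedding of $\Sy$ in $\hS$. If $\Sy$ is also proper, then
\begin{enumerate}
\item $(Z \oplus \hT_M)' \tleq Z' \oplus T_M$, uniformly, for each $M
\in \M$, and
\item $\Theta^{Z \oplus \hT_{M_q}} \neq \hT_{I_q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Run $\Phi_e$ for $n$ steps on the inputs less than $n$, using the
$n$th approximation to $Z'$. Keep the longest initial segment of the
output that is a finite system, and complete it to a system $\Sy[n]$
by appending stages. If $\Phi_e^{Z'}$ is a system, then the $\Sy[n]$
converge to it pointwise.

Add $1$ to all depths in these systems and in $\Sy$. They remain
systems, with the same relations $\preceq_E$. As they now have no
colors of depth $0$, in each of them
\begin{equation}
\label{eqnShift}
r \preceq_{M_p} s \iff r \preceq_{N(p,0)} s.
\end{equation}

After step $n$, we will have a plain copy of $\Sy[n]$ that ends at the
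last stage of $\hS$. To \emph{close} $r$, let $d_r$ be the last stage,
append a stage $d_r^p$ of color $(p,0)$ for each $p \in Q$, and then
append $b_r$. To \emph{start a copy}, abandon the current copy, append
$a_0$, and close $0$.

At step $0$, create stages $0 \preceq 1 \preceq 2$ with
$\widehat{c}(1) = (q,0)$, and start a copy. At step $n+1$, let $s$ be
the length of the copy, and follow the first case that applies, taking
colors and parents from $\Sy[n+1]$.
\begin{itemize}
\item[(a)] This case has not applied before, and $\Theta^{Z \oplus
\sigma_{M_q}(b_s)}(2)\converges = 1$. Return to $1$ and start a copy.

\item[(b)] The systems $\Sy[n]$ and $\Sy[n+1]$ differ at $0$. Start a
copy.

\item[(c)] They first differ at $r+1 \leq s$. Return to $d_r^\bot$,
cut the copy to length $r$, and close $r$.

\item[(d)] There are $i \leq r \leq s$ and $M \in \M$ such that $r
\preceq_M s$,
\[
\Phi_i^{Z \oplus \sigma_M(b_s)}(i)\converges, \qquad \text{and} \qquad
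\Phi_i^{Z \oplus \sigma_M(d_r)}(i)\diverges.
\]
Take the first such triple. If $M = M_p$, return to $d_r^p$; if $M=Q$,
make no return. Then cut the copy to length $r$ and close $r$.

\item[(e)] Otherwise, advance the copy, call the new stage $a_{s+1}$,
and close $s+1$.
\end{itemize}

The return in (a) is legal because $1 \preceq a_0 \preceq b_s$. In
(d) with $M = M_p$, we have $d_r^p \preceq b_r \preceq_{N(p,0)} b_s$
by (\ref{eqnShift}) and Lemma~\ref{lemCopy}(2), so that return is
legal. The same argument covers (c), since $M_\bot = \emptyset$ and $r
\preceq_\emptyset s$. In (c) and (d), the old value of $d_r$ is a
$\preceq$-predecessor of the new one, so we still have a plain copy.
Every step adds a stage, so $\hS$ is a system whatever $e$ is.

Now suppose that $\Phi_e^{Z'}$ is a system. Cases (a) and (b) apply
finitely often, as does (c) for each fixed $r$. In (d), the old $b_s$
is a $\preceq_M$-predecessor of the new $d_r$, because $p \notin M_p$.
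So the finite set
\[
\{(i,M) : i \leq r,\ M \in \M, \text{ and } \Phi_i^{Z \oplus
\sigma_M(d_r)}(i)\converges\}
\]
grows each time (d) applies to $r$, and it does not shrink unless the
copy is abandoned or cut below $r$. By induction on $r$, the stages
$a_r$, $d_r$, and $b_r$ reach final values. At the step after $b_r$
does so, case (e) must apply. The final values form an infinite plain
copy, which $Z'$ uniformly computes by the Limit Lemma.

Suppose that $\Sy$ is proper. For (1), given $i$, find $r \geq i$ in
$T_M$. We claim that $i \in (Z \oplus \hT_M)'$ if and only if
$\Phi_i^{Z \oplus \sigma_M(d_r)}(i)\converges$ for the final $d_r$.
One direction holds because $d_r \in \hT_M$. For the other, suppose
that $i \in (Z \oplus \hT_M)'$. Then $\Phi_i^{Z \oplus
\sigma_M(b_s)}(i)\converges$ for the final $b_s$, for some $s>r$ in
$T_M$. At the step after this $b_s$ is defined, $d_r$ is final and (d)
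does not apply. The claim follows.

For (2), suppose first that (a) applies, and let $v$ be the stage with
which it returns to $1$. Then $v \in \hT_Q$. So $2 \notin \hT_{I_q}$,
while $v-1 \in \hT_{M_q}$, and hence $\Theta^{Z \oplus \hT_{M_q}}(2) =
1$. If (a) never applies, then $2 \in \hT_Q \subseteq \hT_{I_q}$. In
this case we cannot have $\Theta^{Z \oplus \hT_{M_q}}(2)\converges =
1$, since we would have seen this computation at the final $b_s$ for
some $s \in T_{M_q}$.
\end{proof}

The second transformation takes care of meets. It adapts the minimal
pair method of Lachlan~\cite{Lach66} and Yates~\cite{Yates}, in which
one computation holds a common value while the others change.

\begin{lemma}
\label{lemMeet}
Given a $Z$-computable system $\Sy$, a down-set $E$, and functionals
$\Psi_M$ for $M \in \M_E$, we can uniformly $Z$-compute a system
$\hS$, and uniformly $Z''$-compute an embedding of $\Sy$ in $\hS$, so
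that the following holds. If $\Sy$ is proper and the $\Psi_M^{Z \oplus
\hT_M}$ are all equal to the same total function $g$, then $g \tleq Z
\oplus \hT_E$.
\end{lemma}

\begin{proof}
We try to build a plain copy, the \emph{main copy}, with $a_0 = 1$.
Once $a_s$ is defined, append two stages to begin another plain copy,
the \emph{side copy}. Keep extending the side copy until, at its last
stage $v$, the functions $\Psi_M^{Z \oplus \sigma_M(v)}$ for $M \in
\M_E$ all converge and agree on the numbers less than $s$. Let $\xi_s$
be the string of their common values. Note that $a_s \preceq v$.
Abandon the side copy, append $b_s$, and advance the main copy to get
$a_{s+1}$.

Either the main copy or one of the side copies is infinite, and $Z''$
can tell which. This gives the embedding.

Suppose that $\Sy$ is proper and that $g$ is as in the statement. An
infinite side copy would be tested at arbitrarily large stages in
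$\hT_Q$, by Lemma~\ref{lemEmbed}, and at one of these the functions
would converge and agree. So the main copy is infinite and
$Z$-computable.

Let $s>0$, let $r = \pi_E(s)$, and let $q$ be the type of
$c(\pi(s))$. If $q \in E$, then $r = \pi_Q(s)$. If $q \notin E$, then
$r = s-1 = \pi_{M_q}(s)$. In either case $b_r \preceq_M b_s$ for some
$M \in \M_E$, so $\xi_s$ extends $\xi_r$. Thus the strings $\xi_s$ for
$s \in T_E$ form a chain. Those with $s \in T_Q$ are initial segments
of $g$, so the union of this chain is $g$. Hence $g \tleq Z \oplus T_E
\tequiv Z \oplus \hT_E$.
\end{proof}

The third transformation rules out unwanted singletons.

\begin{lemma}
\label{lemCover}
Given a $Z$-computable system $\Sy$, a down-set $E$, and a functional
$\Psi$, we can uniformly $Z$-compute a system $\hS$, and uniformly
$Z^{(4)}$-compute an embedding of $\Sy$ in $\hS$, so that the
following holds. If $\Sy$ is proper and $g = \Psi^{Z \oplus \hT_E}$ is
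total, then either
\begin{enumerate}
\item $\hT_E \aleq Z \oplus g$, or
\item for some $q \in E$, a function $h \aleq Z \oplus \hT_{M_q}$
majorizes $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The idea is to attach a number $x_u$ to each stage $u$ of $\Sy$.
Whenever $\Sy$ returns to $u$, we ask for a large value of $g$ at or
below $x_u$, so that $g$ bounds the time of the return. While waiting
for this value, we work on a side copy and try a larger $x_u$. If no
choice of $x_u$ succeeds, then the side copy becomes infinite, and the
unanswered requests bound $g$.

\smallskip
\noindent\emph{Configurations.} Each step of the construction produces
a \emph{configuration}. A configuration of \emph{length} $s$ consists
of the following.
\begin{itemize}
\item[(i)] A copy $(a_r,b_r)_{r \leq s}$ of $\Sy$, the \emph{main
copy}. It need not be plain.

\item[(ii)] For each $r \leq s$, a number $x_r$ and a plain copy
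$(a_{r,y},b_{r,y})_{y \leq x_r}$ of $\Sy$, the \emph{side copy at
$r$}, with $a_r \preceq a_{r,0}$ and $b_{r,x_r} \preceq b_r$.

\item[(iii)] For each $r \leq s$ and $y<x_r$, a \emph{request}
$(C_{r,y},v_{r,y})$. Here $C_{r,y}$ is an earlier configuration,
$v_{r,y}$ is the stage that was added when its main copy was advanced,
and $v_{r,y} \preceq b_{r,y}$. The length $s'$ of $C_{r,y}$ satisfies
$\pi(s'+1) = r$. Its value of $a_r$ is the present one, and its value
of $x_r$ is $y$.
\end{itemize}
When a configuration is produced, its $b_s$ is the last stage of
$\hS$. We write $C \uhr u$ for the part of $C$ indexed by $r \leq u$.

If $C$ has length $s$ and $w$ is the last stage of $\hS$, then to
\emph{continue $C$ at $w$} is to extend $C$ by setting $a_{s+1} = w$
and $x_{s+1} = 0$, and appending $a_{s+1,0}$, $b_{s+1,0}$, and
$b_{s+1}$.

\smallskip
\noindent\emph{Construction.} Begin with stage $0$, append $a_0$,
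$a_{0,0}$, $b_{0,0}$, and $b_0$, and let $x_0=0$. At each later step,
let $C$ be the configuration just produced, let $s$ be its length, and
let $u = \pi(s+1)$. Advance the main copy, and let $v$ be the new
stage. If $c(u) \notin E$, then continue $C$ at $v$ and end the step.

Otherwise, let $x = x_u$, and form the request $(C_{u,x},v_{u,x}) =
(C,v)$. We have $b_{u,x} \preceq b_u \preceq v$, so we can append a
stage and use it as the new $b_{u,x}$. The side copy at $u$ now ends
at the last stage. Advance it, and let $w$ be the new stage. For $y
\leq x$, say that the request $(C_{u,y},v_{u,y})$ is \emph{answered at
$w$} if
\begin{equation}
\label{eqnAnswer}
v_{u,y} \preceq_{N(c(u))} w \quad \text{and} \quad
\Psi^{Z \oplus \sigma_E(w)}(z)\converges > v_{u,y} \text{ for some } z
\leq y.
\end{equation}
\begin{itemize}
\item[(a)] If one of these requests is answered at $w$, take the least
such $y$ and continue $C_{u,y}$ at $w$.

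\item[(b)] If not, take $C \uhr u$ with the new request and the new
$b_{u,x}$. Set $x_u = x+1$ and $a_{u,x+1} = w$, and append $b_{u,x+1}$
and a new $b_u$. We call the result a \emph{revision} of $C \uhr u$.
\end{itemize}

In both cases $a_u \preceq a_{u,0} \preceq w$. In (a), this fact,
(iii), and the first half of (\ref{eqnAnswer}) show that $w$ can serve
as the next term of the main copy of $C_{u,y}$. In (b), it shows that
$a_u \preceq b_u$ for the new $b_u$. The other conditions are
immediate, so each step produces a configuration. We only append
stages and advance copies that end at the last stage, so $\hS$ is a
system.

\smallskip
\noindent\emph{The tree of configurations.} By induction, each
restriction $C \uhr u$ of a configuration is itself a configuration
produced at some step. We arrange the configurations in a
$Z$-computable tree, where the children of $C$ are its continuations
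and its revisions.

Each configuration has at most one continuation. To see this, say that
$C'$ \emph{refers to} $C$ if $C$ occurs in a request of $C'$ or,
inductively, in a request of a configuration to which $C'$ refers.
References are always to earlier configurations. A continuation of $C$
has the same requests as $C$, so it neither is $C$ nor refers to $C$.
If a step begins with a configuration that neither is $C$ nor refers
to $C$, then that step does not continue $C$, and it produces another
such configuration. So $C$ is never continued again.

Call a configuration \emph{large} if it has infinitely many
descendants. We claim that every large $C$ has a large child. This is
clear if $C$ has finitely many revisions. Otherwise, let $u$ be the
length of $C$. Each revision of $C$ is produced at a step that begins
with some $C'$ such that $C' \uhr u = C$. So there are infinitely many
such $C'$ of length greater than $u$. As we move from such a $C'$
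toward the root, the restriction to $u$ stays the same until the
length falls to $u$, and the length falls only when we undo a
continuation. Hence all these $C'$ lie at or above the continuation of
$C$, which is therefore large.

The root is large and largeness is $\Pi^0_2(Z)$, so $Z''$ uniformly
computes an infinite branch of the tree. There are two cases, and
$Z^{(4)}$ can tell which holds and find the infinite copy described in
it. This copy gives the embedding. In verifying (1) or (2), we assume
that $\Sy$ is proper and $g$ is total.

\smallskip
\noindent\emph{Case 1: the branch contains infinitely many
continuations.} Along the branch, $C \uhr r$ is constant once the
length of $C$ exceeds $r$. In the limit we get an infinite main copy
and numbers $x_r$, all computable in $Z''$.

Let $u<r$ be consecutive elements of $T_E$ with $r \neq u+1$. Then $u
= \pi(r)$ and $c(u) \in E$. So $a_r$ is a stage at which a request was
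answered, and this request had $y = x_u$ and $v_{u,y} = b_{r-1}+1 \geq
r$. As $a_r \in \hT_E$, the computation in (\ref{eqnAnswer}) is
correct, so $g(z) > r$ for some $z \leq x_u$. Hence for all
consecutive $u<r$ in $T_E$,
\[
r \leq \max\bigl(u+1,\ \max_{z \leq x_u} g(z)\bigr).
\]
Thus $Z'' \oplus g$ computes a function majorizing the increasing
enumeration of $T_E$. Since $T_E$ is the only $E$-path, it follows as
in Lemma~\ref{lemModulus} that $T_E \tleq Z'' \oplus g$. Now (1)
follows from Lemma~\ref{lemEmbed}.

\smallskip
\noindent\emph{Case 2: the branch eventually consists of revisions.}
These have the same length $u$, and $c(u) = (q,m)$ for some $q \in E$.
Let $N = N(q,m)$. A revision keeps the existing requests, and changes
no existing term of the side copy at $u$ except the last. So in the
limit we get an infinite plain copy $(a_{u,y},b_{u,y})_{y \in \w}$ and
stages $v_{u,y} \preceq b_{u,y}$, all computable in $Z''$. If $y<x$,
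then the $y$th request is not answered at $a_{u,x}$, because this
stage was put into the side copy by case (b).

Let $y \in T_N$. Choose $x>y$ in $T_Q$ so large that $\Psi^{Z \oplus
\sigma_E(a_{u,x})}(z)\converges = g(z)$ for all $z \leq y$. Then $y
\preceq_N x$, so by Lemma~\ref{lemCopy}(2),
\[
v_{u,y} \preceq b_{u,y} \preceq_N a_{u,x}.
\]
As (\ref{eqnAnswer}) fails, $g(z) \leq v_{u,y}$ for all $z \leq y$.
Let $h(z) = v_{u,y}$ for the least $y \geq z$ in $T_N$. Then $h$
majorizes $g$, and $h \tleq Z'' \oplus T_N$. By
Proposition~\ref{propREA}(2) and Lemma~\ref{lemEmbed}, $h \aleq Z
\oplus \hT_{M_q}$, so (2) holds.
\end{proof}

It remains to stack these transformations, one requirement at a time.

\begin{thm}
\label{thmTower}
There is a proper computable system such that $T_Q^{(\w)} \tequiv
\zero{\w}$ and the following hold for all $q$, $E$, and total
functions $g$.
\begin{enumerate}
\item $T_{I_q} \not\aleq T_{M_q}$.
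\item If $g \aleq T_M$ for all $M \in \M_E$, then $g \tleq \zero{l}
\oplus T_E$ for some $l$.
\item If $g \tleq \zero{l} \oplus T_E$ for some $l$, then either $T_E
\aleq g$ or, for some $p \in E$, a function $h \aleq T_{M_p}$
majorizes $g$.
\end{enumerate}
\end{thm}

\begin{proof}
We split the three conditions into requirements, each with a parameter
$l$ and finitely many other parameters.
\begin{itemize}
\item[(R1)] $\Phi_i^{T_{M_q}^{(l)}} \neq T_{I_q}$.
\item[(R2)] If the $\Phi_{i_M}^{T_M^{(l)}}$ for $M \in \M_E$ all equal
a total $g$, then the conclusion of (2) holds.
\item[(R3)] If $g = \Phi_i^{\zero{l} \oplus T_E}$ is total, then the
conclusion of (3) holds.
\end{itemize}
List the requirements effectively as $\rho_0,\rho_1,\ldots$, so that
the parameter $l$ of $\rho_k$ is at most $k$.

We build systems $\Sy_n = \Phi_e^{\zero{n}}$ for a single index $e$.
As in~\cite[Lemma~3.3]{HKM}, there is a functional that computes $n$
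from $\zero{n}$. Define a computable function $f$ so that
$\Phi_{f(e)}$, on oracle $Z = \zero{n}$, finds $n$ and then acts as
follows. It first applies Lemma~\ref{lemInvert} to $e$. If $n = 5k$
and $\rho_k$ has the form (R2) or (R3), it then applies
Lemma~\ref{lemMeet} or Lemma~\ref{lemCover}, respectively, to the
result. The remaining inputs to these lemmas are computed from $e$ and
$n$ in a way that we specify below. Whatever they are,
$\Phi_{f(e)}^{\zero{n}}$ is a system.

By the Recursion Theorem, there is an $e$ such that $\Phi_e^Z =
\Phi_{f(e)}^Z$ for all $Z$. For this $e$, every $\Sy_n$ is a system,
so the lemmas give embeddings $\mu_n$ of $\Sy_{n+1}$ in $\Sy_n$. These
are uniformly computable in $\zero{n+4}$ if $5$ divides $n$, and in
$\zero{n+1}$ otherwise. Since $\mu_j(0)>0$ for every $j$, the stages
\begin{equation}
\label{eqnChain}
0,\quad \mu_n(0),\quad \mu_n\mu_{n+1}(0),\quad
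\mu_n\mu_{n+1}\mu_{n+2}(0),\quad \ldots
\end{equation}
form an infinite $\preceq$-chain in $\Sy_n$. So every $\Sy_n$ is
proper, and by Lemma~\ref{lemEmbed}, so are the intermediate systems
to which we apply Lemmas~\ref{lemMeet} and~\ref{lemCover}. Write
$T^n_E$ for the $E$-path of $\Sy_n$, and let $T_E = T^0_E$.

If $n$ is congruent to $0$ or $4$ modulo $5$, then $\zero{n}$
uniformly computes $\Sy_j$ and $\mu_j$ for all $j<n$. For these $n$,
Lemma~\ref{lemEmbed} gives
\begin{equation}
\label{eqnLevels}
\zero{n} \oplus T_E \tequiv \zero{n} \oplus T^n_E.
\end{equation}
Let $M \in \M$. By (\ref{eqnLevels}) and Lemma~\ref{lemInvert}(1) at
level $5k+4$, we have $(\zero{5k+4} \oplus T_M)' \tleq \zero{5k+5}
\oplus T_M$. So by induction on $k$,
\begin{equation}
\label{eqnJumps}
T_M^{(k)} \tleq \zero{5k} \oplus T_M.
\end{equation}

Indices for the reductions in (\ref{eqnLevels}), and for those in
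(\ref{eqnJumps}) with $5k \leq n$, are obtained by composing indices
supplied by the lemmas at levels below $n$. This involves no running
of programs. So these indices can be computed from any $e$ by
recursion on $n$, and they are correct when $e$ is the fixed point. We
may therefore use them to specify the remaining inputs at level $n$.

If $\rho_k$ has the form (R1), then at level $n = 5k+4$ we use its $q$
and the following functional $\Theta$. From $\zero{n} \oplus
T^n_{M_q}$, compute $T_{M_q}^{(l)}$ and apply $\Phi_i$. Then treat the
result as $T_{I_q}$, and use (\ref{eqnLevels}) to compute $T^n_{I_q}$.
If $\rho_k$ failed, then $\Theta$ would contradict
Lemma~\ref{lemInvert}(2). In all other uses of Lemma~\ref{lemInvert},
we take $q = \bot$ and let $\Theta$ be nowhere defined.

If $\rho_k$ has the form (R2) or (R3), then at level $n = 5k$ we use
its $E$, and functionals such that
\[
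\Psi_M^{\zero{n} \oplus T^n_M} = \Phi_{i_M}^{T_M^{(l)}} \qquad
\text{or} \qquad \Psi^{\zero{n} \oplus T^n_E} = \Phi_i^{\zero{l} \oplus
T_E},
\]
respectively. Then $\rho_k$ follows from (\ref{eqnLevels}) and
Lemma~\ref{lemMeet} or Lemma~\ref{lemCover}.

Thus $\Sy_0$ satisfies (1)--(3). Finally, $\zero{\w}$ computes the
chain (\ref{eqnChain}) for $n=0$, and hence computes $T_Q$. Since
(\ref{eqnJumps}) is uniform in $k$, it follows that $T_Q^{(\w)}
\tequiv \zero{\w}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Let $Q$ consist of the nonzero join-irreducible elements of $L$ and a
new least element $\bot$. By Birkhoff's representation theorem, the
nonempty down-sets of $Q$ form a copy of $L$, so the down-sets of $Q$
form a copy of $1+L$. Take the system of Theorem~\ref{thmTower}, and
let $\mathbf{a}_E$ be the arithmetic degree of $T_E$. By
Proposition~\ref{propREA}(3), each $\mathbf{a}_E$ is in $\R$. Let $A =
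A_Q$. Then $A$ has degree $\mathbf{a}_Q$, and $A^{(\w)} \tequiv
\zero{\w}$ because $A \tleq T_Q$.

If $E \subseteq F$, then $\mathbf{a}_E \leq \mathbf{a}_F$ by
Proposition~\ref{propREA}(1). If instead $q \in E \setminus F$, then
$I_q \subseteq E$ and $F \subseteq M_q$, so $\mathbf{a}_E \not\leq
\mathbf{a}_F$ by Theorem~\ref{thmTower}(1). Thus $E \mapsto
\mathbf{a}_E$ is an order embedding.

Now let $X \aleq A$ be an arithmetic singleton, and take $g \aequiv X$
as in Lemma~\ref{lemModulus}. Let
\[
E = \{q \in Q : g \not\aleq T_{M_q}\}.
\]
This is a down-set, since $p \leq q$ implies $M_p \subseteq M_q$. We
have $g \aleq T_M$ for all $M \in \M_E$, so $g \tleq \zero{l} \oplus
T_E$ for some $l$, by Theorem~\ref{thmTower}(2). If $p \in E$, then no
function $h \aleq T_{M_p}$ majorizes $g$, as any such $h$ would
compute $g$. Hence $T_E \aleq g$ by Theorem~\ref{thmTower}(3), and $X$
has degree $\mathbf{a}_E$.
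\end{proof}

Each of our initial segments has a single atom, because the
corrections to the approximation of $Z'$ in Lemma~\ref{lemInvert} are
noticed by every nonempty $E$. Our results also leave open the
decidability of the $\forall\exists$-theory of $\R$, and the exact
complexity of its full theory. We close with two conjectures.

\begin{conj}
Every finite distributive lattice is isomorphic to an initial segment
of $\R$.
\end{conj}

\begin{conj}
True first-order arithmetic is interpretable in the theory of $\R$.
\end{conj}

\begin{thebibliography}{99}

\bibitem{Ger} P.~M.~Gerdes, \emph{A $\Pi^0_2$ singleton of minimal
arithmetic degree}, J. Symb. Log. (2024), doi:10.1017/jsl.2024.23;
arXiv:2308.12102.

\bibitem{HG} L.~A.~Harrington and P.~M.~Gerdes, \emph{The tree
pulldown method: McLaughlin's conjecture and beyond},
arXiv:2504.14323.

\bibitem{HS} L.~Harrington and S.~Shelah, \emph{The undecidability of
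the recursively enumerable degrees}, Bull. Amer. Math. Soc.
\textbf{6} (1982), 79--80.

\bibitem{HKM} D.~R.~Hirschfeldt, A.~M.~Kach, and A.~Montalb\'an,
\emph{A Feiner look at the intermediate degrees}, arXiv preprint,
2021.

\bibitem{JS} C.~G.~Jockusch, Jr.\ and R.~A.~Shore, \emph{Pseudo-jump
operators II: transfinite iterations, hierarchies and minimal covers},
J. Symb. Log. \textbf{49} (1984), 1205--1236.

\bibitem{Lach66} A.~H.~Lachlan, \emph{Lower bounds for pairs of
recursively enumerable degrees}, Proc. London Math. Soc. \textbf{16}
(1966), 537--569.

\bibitem{Lach68} A.~H.~Lachlan, \emph{Distributive initial segments of
the degrees of unsolvability}, Z. Math. Logik Grundlagen Math.
\textbf{14} (1968), 457--472.

\bibitem{Mon} A.~Montalb\'an, \emph{Priority arguments via true
stages}, J. Symb. Log. \textbf{79} (2014), 1315--1335.

\bibitem{NS} A.~Nerode and R.~A.~Shore, \emph{Reducibility orderings:
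theories, definability and automorphisms}, Ann. Math. Logic
\textbf{18} (1980), 61--89.

\bibitem{Nies} A.~Nies, \emph{Undecidable fragments of elementary
theories}, Algebra Universalis \textbf{35} (1996), 8--33.

\bibitem{Sacks} G.~E.~Sacks, \emph{On a theorem of Lachlan and
Martin}, Proc. Amer. Math. Soc. \textbf{18} (1967), 140--141.

\bibitem{Sim} M.~F.~Simpson, \emph{Arithmetic Degrees: Initial
Segments, $\w$-REA Operators and the $\w$-Jump}, Ph.D. thesis, Cornell
University, 1985.

\bibitem{Soare} R.~I.~Soare, \emph{Recursively Enumerable Sets and
Degrees}, Springer, 1987.

\bibitem{Yates} C.~E.~M.~Yates, \emph{A minimal pair of recursively
enumerable degrees}, J. Symb. Log. \textbf{31} (1966), 159--168.

\end{thebibliography}

\end{document}
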